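\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Pk}{\sP_{\mathrm{krt}\le\kappa}}
\newcommand{\Pv}{\sP_2^{[\sigma_1^2,\sigma_2^2]}}
\newcommand{\Eh}{\widehat{E}_n}
\newcommand{\mh}{\widehat{m}}
\newcommand{\sh}{\widehat{\sigma}}
\newcommand{\rh}{\widehat{\rho}}
\newcommand{\dmin}{\delta_{\min}}

\title{Sub-Gaussian mean estimators without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devroye, Lerasle, Lugosi and Oliveira showed that, under a bound on the kurtosis, one estimator of the mean can have sub-Gaussian deviations with a nearly optimal constant over a wide range of confidence levels. We prove this in about a page, with smaller error terms, from Markov's inequality and Taylor's formula. One further step widens the range of levels, as they asked. We also give short proofs of their positive and negative results for distributions whose variance is known up to a factor.
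\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a distribution on $\R$ with mean $\mu$ and variance $\sigma^2$. For Gaussian data, the sample average misses $\mu$ by more than $\sigma\sqrt{2\ln(2/\delta)/n}$ with probability at most $\delta$. For heavy-tailed data and small $\delta$ it can do far worse. Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} asked when some other estimator $\Eh$, which is not told $\delta$, satisfies
\begin{equation}\label{eq:subg}
\Prob\left(|\Eh-\mu|>L\sigma\sqrt{\frac{1+\ln(1/\delta)}{n}}\right)\le\delta
\end{equation}
for all $\delta\in[\dmin,1)$ and all distributions in a given class. Two of the classes they studied are
\begin{align*}
\Pk&=\{\text{distributions with }\E(X-\mu)^4\le\kappa\sigma^4<\infty\},\\
\Pv&=\{\text{distributions with }\sigma_1\le\sigma\le\sigma_2\}.
\end{align*}

Their sharpest result, and the one with the longest proof, is \cite[Theorem 3.6]{DLLO}. It gives $L=\sqrt2+o(1)$ on $\Pk$ whenever $\ln(1/\dmin)=o((n/\kappa)^{2/3})$. The constant $\sqrt2$ is best possible already for Gaussian distributions \cite[Proposition 6.1]{Catoni}. We regard this as the main theorem of \cite{DLLO}, and our first aim is to prove it simply.

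We then extend it to $\ln(1/\dmin)=o(n/\kappa)$. We also reprove all three parts of the other central result, \cite[Theorem 3.2]{DLLO}, which concerns $\Pv$. The theorems of \cite{DLLO} on infinite variance, regularity, symmetry and moments of order in $(2,3]$ are not treated here.

\subsection{Related work}

When the estimator may depend on $\delta$, the median of means \cite{NY,JVV,AMS} achieves \eqref{eq:subg} under finite variance. Catoni \cite{Catoni} reached the constant $\sqrt2+o(1)$ for known variance, and for bounded kurtosis with $\ln(1/\delta)=o(n/\kappa)$. Lee and Valiant \cite{LV} reached it as $\delta\to0$ with no knowledge of the variance. See \cite{vPZ} for recent work at a fixed confidence level.

For estimators that do not depend on $\delta$, the closest later result is due to Oliveira, Orenstein and Rico \cite{OOR}. They show that the trimmed mean has the sharp constant under any moment assumption of order above two, but for bounded kurtosis their range is $\ln(1/\delta)=o(n^{1/4})$. Minsker \cite{Minsker} obtains sharp constants for a permutation-invariant median of means, under an additional smoothness assumption. We know of no proof of the full statement of \cite[Theorem 3.6]{DLLO} other than the original one. Accounts of the two main parts of \cite[Theorem 3.2]{DLLO} appear in \cite[Section 2.5]{Lerasle} and \cite[Theorem 7]{LMsurvey}; both follow the original arguments.

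\subsection{Main proof ideas}

As in \cite{DLLO}, we clip the observations to an interval computed from the sample and then average them. The difficulty is that the interval depends on the data being averaged. In \cite{DLLO} this is met with a Bennett-type bound at an ideal interval, followed by a chaining argument which shows that nearby intervals give nearly the same average.

We never compare two intervals. The exponential of a clipped observation is bounded by a function of the \emph{unclipped} observation that does not involve the interval. Markov's inequality, applied to the product of these functions, therefore handles all the relevant intervals at once. The interval only has to be right up to a constant factor, and Chebyshev's inequality suffices for that.

This combines two known devices. One is Catoni's use of products of the form $\prod_i(1+\lambda X_i+\lambda^2X_i^2/2)$ \cite{Catoni}. The other is the replacement of random truncation levels by deterministic ones, as in the analysis of the trimmed mean by Lugosi and Mendelson \cite{LMtrim}.

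For the wider range of $\delta$, and for $\Pv$, we clip as little as possible subject to a bound on an empirical moment. Related rules appear in Huber's Proposal 2 \cite{Huber}, in \cite{LV}, and in robust estimation by filtering \cite{DKP}. The empirical correction term in our bound is in the spirit of Delyon's self-normalized inequality \cite{Delyon}.

The lower bounds use the Poisson and scaled Bernoulli families of \cite{DLLO}. For the Poisson family, a bound on the likelihood ratio replaces the conditioning and the Stirling estimates of \cite{DLLO,LMsurvey}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:results} the statements. Sections~\ref{sec:methods} and~\ref{sec:kurt} form the complete proof of the main theorem. Section~\ref{sec:wide} widens the range of $\delta$, and Section~\ref{sec:var} deals with $\Pv$. Two questions are left for Section~\ref{sec:open}.

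\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $X$ for a generic observation, $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The median of $b$ numbers is the $\lceil b/2\rceil$-th smallest. For a closed interval $J$, possibly all of $\R$, let $\psi_J(x)$ be the point of $J$ nearest to $x$. The \emph{clipped mean} is
\[
W_J=\frac1n\sum_{i=1}^n\psi_J(X_i).
\]
Whenever a confidence level $\delta\in(0,1)$ is in use, we set
\[
t=1+\ln(1/\delta),\qquad\text{so that }t>1\text{ and }e^{-t}=\delta/e.
\]

\subsection{Two kinds of sub-Gaussian estimator}

\begin{definition}[\cite{DLLO}]
Fix a class $\sP$ of distributions with finite variance. A measurable function $\Eh$ of the sample is a \emph{multiple-$\delta$ $L$-sub-Gaussian estimator for $(\sP,n,\dmin)$} if \eqref{eq:subg} holds for every distribution in $\sP$ and every $\delta\in[\dmin,1)$. If $\Eh$ is also allowed to take $\delta$ as an argument, it is called \emph{$\delta$-dependent}.
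\end{definition}

The estimators below commute with translations and positive dilations of the data (with $\sigma_2$ dilated too, where it is used). They return $\mu$ when $\sigma=0$. In analysing them we may therefore assume $\mu=0$ and normalize the scale.

\section{Main results}\label{sec:results}

\subsection{Bounded kurtosis}

\begin{theorem}\label{thm:main}
Let $\kappa\ge1$, and let $n,b$ be positive integers with $\kappa b/n\le1/500$. Put
\[
L=\sqrt2\left(1+17\sqrt{\frac{\kappa b}{n}}+\frac{\kappa b^{3/2}}{n}\right).
\]
Then $(\Pk,n,4e^{-b})$ admits a multiple-$\delta$ $L$-sub-Gaussian estimator. The estimator does not depend on $\kappa$.
\end{theorem}

This contains \cite[Theorem 3.6]{DLLO}. There $b$ is called $b_{\max}$, an unspecified absolute constant stands in place of $1/500$, and the conclusion has the larger values
\[
\dmin=\frac{4e}{e-2}\,e^{-b},\qquad
L=\sqrt2\left(1+36\sqrt{\frac{\kappa b}{n}}+2\sqrt2\,\frac{\kappa b^{3/2}}{n}+1120\sqrt\kappa\,\frac bn\right).
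\]

The term $\kappa b^{3/2}/n$ is what confines the sharp constant to $b=o((n/\kappa)^{2/3})$. An estimator that uses $\kappa$ can avoid it.

\begin{theorem}\label{thm:wide}
Let $\kappa\ge1$ and $n\ge500\kappa$. There is an estimator $\Eh$, depending only on $n$ and $\kappa$, such that for every distribution in $\Pk$ and every $\delta$ with $22e^{-n/(500\kappa)}\le\delta<1$,
\[
\Prob\left(|\Eh-\mu|>\sigma\sqrt{\frac{2t}{n}}\left(1+17\sqrt{\frac{\kappa t}{n}}\right)\right)\le\delta.
\]
\end{theorem}

Thus $L=\sqrt2+o(1)$ is attained whenever $\ln(1/\dmin)=o(n/\kappa)$ and $n/\kappa\to\infty$. This is the range of Catoni's $\delta$-dependent estimator, and in this sense the theorem answers the question that closes Section 7 of \cite{DLLO}.

\subsection{Variance known up to a factor}

\begin{theorem}\label{thm:var}
Let $0<\sigma_1\le\sigma_2<\infty$ and $R=\sigma_2/\sigma_1$.
\begin{enumerate}
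\item For every $n\ge4$, the triple $(\Pv,n,2^{3-n})$ admits a multiple-$\delta$ $12R$-sub-Gaussian estimator.
\item For every $L\ge\sqrt2$ there are $\phi>0$ and $\dmin>0$, depending only on $L$, such that if $R\ge\phi$, then for no $n$ does $(\Pv,n,\dmin)$ admit a multiple-$\delta$ $L$-sub-Gaussian estimator.
\item For every $L\ge\sqrt2$ and every $n$, the triple $(\Pv,n,e^{1-5L^2n})$ admits no $\delta$-dependent $L$-sub-Gaussian estimator.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.2]{DLLO}, whose first part has the larger values $L=4e\sqrt{2+4\ln2}\,R\approx23.8R$ and $\dmin=4e^{1-n/2}$. The original proof of that part, by Lepskii's method, is not long. There our gain is a single explicit estimator with better constants, and the main savings are in parts 2 and 3.

\section{General methods}\label{sec:methods}

\subsection{Majorities}

Suppose that $b$ independent events each have probability at most $\varepsilon\le1$. A union bound over the subsets of size $\lceil b/2\rceil$ gives the standard estimate
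\begin{equation}\label{eq:maj}
\Prob(\text{at least half of the events occur})\le2^b\varepsilon^{b/2}=(4\varepsilon)^{b/2}.
\end{equation}
We use it together with the fact that an interval containing more than half of a list of numbers contains their median.

\subsection{One inequality for all clipping intervals}

For $r>0$, put $\beta(r)=\E(|X|-r)_+$. Since $(|x|-r)_+\le|x|^k/r^{k-1}$ for $k\ge1$,
\begin{equation}\label{eq:beta}
\beta(r)\le\frac{\E X^2}{r}\qquad\text{and}\qquad\beta(r)\le\frac{\E X^4}{r^3}.
\end{equation}

\begin{lemma}\label{lem:key}
Assume $\mu=0$ and fix $r,\lambda,t>0$. Let $h$ be an even function, nondecreasing on $[0,\infty)$, with $h(u)\ge u^2/2$, and put $q(u)=1+u+h(u)$. Outside an event of probability at most $2e^{-t}$, for both signs and for every closed interval $J\supset[-r,r]$,
\[
\frac1n\sum_{i=1}^n\ln q\bigl(\pm\lambda\psi_J(X_i)\bigr)\le\frac tn+\lambda\beta(r)+\E h(\lambda X).
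\]
\end{lemma}

\begin{proof}
If $J\supset[-r,r]$, then $|\psi_J(x)|\le|x|$ and $|\psi_J(x)-x|\le(|x|-r)_+$. Hence
\[
0<q\bigl(\pm\lambda\psi_J(x)\bigr)\le w_\pm(x):=1\pm\lambda x+\lambda(|x|-r)_++h(\lambda x),
\]
and $w_\pm$ does not depend on $J$. With $A=\lambda\beta(r)+\E h(\lambda X)$, we have $\E w_\pm(X)=1+A\le e^A$. By independence and Markov's inequality, each of the two products $\prod_iw_\pm(X_i)$ exceeds $e^{t+nA}$ with probability at most $e^{-t}$.
\end{proof}

\section{Bounded kurtosis: the main theorem}\label{sec:kurt}

We prove Theorem~\ref{thm:main}. Assume $\mu=0$ and $\sigma=1$. Then $\E X^4\le\kappa$, and $\E|X|^3\le\sqrt\kappa$ by the Cauchy--Schwarz inequality.

\paragraph{Step 1.} (A rough centre and scale.)
Take $b$ disjoint blocks of $\ell=\lfloor n/b\rfloor\ge499\kappa$ observations each. Let $M_j$ and $Q_j$ be the averages of $X_i$ and of $X_i^2$ over block $j$. Let $\mh$ be the median of the block means $M_j$, and let $\sh^2$ be the median of the block variances $Q_j-M_j^2$.

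Call block $j$ bad if $|M_j|>1/2$ or $|Q_j-1|>1/4$. By Chebyshev's inequality, this has probability at most
\[
\frac4\ell+\frac{16(\kappa-1)}{\ell}\le\frac{16}{499}<\frac{1}{4e^2}.
\]
By \eqref{eq:maj}, with probability at least $1-e^{-b}$ fewer than half of the blocks are bad, and then
\begin{equation}\label{eq:rough}
|\mh|\le\frac12\qquad\text{and}\qquad\frac12\le\sh^2\le\frac54.
\end{equation}

\paragraph{Step 2.} (Clipping.)
Put $r=\sqrt{n/b}$ and define the estimator by
\[
\Eh=W_J,\qquad J=[\mh-2\sh r,\ \mh+2\sh r].
\]
Since $r>22$, \eqref{eq:rough} implies $[-r,r]\subset J\subset[-3r,3r]$.

Fix $\delta\in[4e^{-b},1)$, so that $1<t<b$, and let $\lambda=\sqrt{2t/n}$. Under \eqref{eq:rough}, each number $u=\pm\lambda\psi_J(X_i)$ satisfies $|u|\le3\lambda r\le3\sqrt2$. As $e^{3\sqrt2}/6<12$, Taylor's formula gives
\[
e^u\le1+u+h(u),\qquad\text{where }h(u)=\frac{u^2}{2}+12|u|^3.
\]
Apply Lemma~\ref{lem:key} with this $h$, and use \eqref{eq:beta}. Outside an event of probability at most $2e^{-t}+e^{-b}\le(2/e+1/4)\delta<\delta$,
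\[
\lambda|\Eh|\le\frac tn+\frac{\lambda\kappa}{r^3}+\frac{\lambda^2}{2}+12\sqrt\kappa\,\lambda^3.
\]
Now $t/n=\lambda^2/2$ and $\sqrt{1/n}\le\lambda\le\sqrt{2b/n}$. Dividing by $\lambda$, we obtain
\[
|\Eh|\le\lambda\left(1+12\sqrt\kappa\,\lambda+\frac{\kappa}{\lambda r^3}\right)
\le\sqrt{\frac{2t}{n}}\left(1+17\sqrt{\frac{\kappa b}{n}}+\frac{\kappa b^{3/2}}{n}\right).
\]
The estimator involves neither $\delta$ nor $\kappa$, so Theorem~\ref{thm:main} is proved. \qed

\section{A wider range of confidence levels}\label{sec:wide}

\subsection{Clipping as little as possible}

Let $p\in\{2,3\}$, and write $\|z_i\|_p=(n^{-1}\sum_i|z_i|^p)^{1/p}$ for the normalized norm of a vector $(z_i)_{i\le n}$. Given a centre $m\in\R$ and a bound $s\ge0$, define
\[
\rh=\sup\bigl\{\rho\ge0:\bigl\||X_i-m|\wedge\rho\bigr\|_p\le s\bigr\}\in[0,\infty],
\qquad T_p(m,s)=W_{[m-\rh,\,m+\rh]},
\]
where the interval is $\R$ if $\rh=\infty$. The norm in this definition is nondecreasing and continuous in $\rho\in[0,\infty]$. Hence $\rh$ is measurable and itself satisfies the constraint.

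\begin{lemma}\label{lem:budget}
Assume $\mu=0$ and $\E|X|^p\le a^p$, where $a>0$. Fix $\delta\in(0,1)$ and $\lambda>0$, and put $r=a\,(n/(2t))^{1/p}$. Outside an event of probability at most $7\delta/8$, every pair $(m,s)$ with $s\ge|m|+3^{1/p}a$ satisfies
\[
|T_p(m,s)|\le\frac{t}{n\lambda}+\frac{\lambda\sigma^2}{2}+\beta(r)+\frac{\lambda^{p-1}}{2p}\,(s+|m|)^p.
\]
\end{lemma}

\begin{proof}
The variables $Z_i=(|X_i|\wedge r)^p/r^p$ lie in $[0,1]$ and have mean at most $2t/n$. Since $e^z\le1+2z$ on $[0,1]$, we have $\E\exp(\sum_iZ_i)\le e^{4t}$. So with probability at least $1-e^{-2t}$ we have $\sum_iZ_i\le6t$, that is,
\[
\bigl\||X_i|\wedge r\bigr\|_p\le3^{1/p}a.
\]
Assume this, and assume the conclusion of Lemma~\ref{lem:key} with $h(u)=u^2/2$. The excluded probability is at most $2e^{-t}+e^{-2t}\le(2/e+1/e^2)\delta<7\delta/8$.

Let $J=[m-\rh,m+\rh]$ and $Y_i=\psi_J(X_i)$. We have
\[
|X_i-m|\wedge(r+|m|)\le(|X_i|\wedge r)+|m|,
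\qquad |Y_i|\le(|X_i-m|\wedge\rh)+|m|.
\]
By Minkowski's inequality, the first bound gives $\rh\ge r+|m|$, so that $J\supset[-r,r]$. The second gives $\|Y_i\|_p\le s+|m|$.

The function $u-\ln(1+u+u^2/2)$ vanishes at $0$. Its derivative $u^2/(2+2u+u^2)$ is nonnegative, and is at most $u^{p-1}/2$ for $u\ge0$. Therefore
\[
u\le\ln\left(1+u+\frac{u^2}{2}\right)+\frac{|u|^p}{2p}\qquad\text{for all }u\in\R.
\]
Average this over $u=\pm\lambda Y_i$, apply the bound of Lemma~\ref{lem:key}, and divide by $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wide}}

Compute $\mh$ and $\sh$ as in Step 1 of Section~\ref{sec:kurt}, with $b=\lfloor n/(500\kappa)\rfloor$. Put $a=\kappa^{1/6}\ge1$ and
\[
\Eh=T_3(\mh,3a\sh).
\]
Assume $\mu=0$ and $\sigma=1$, so that $\E|X|^3\le a^3$. The bounds \eqref{eq:rough} fail with probability at most $e^{-b}\le e^{1-n/(500\kappa)}\le\delta/8$. When they hold, $s=3a\sh$ satisfies
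\[
s\ge\frac{3a}{\sqrt2}\ge|\mh|+3^{1/3}a,\qquad s+|\mh|\le\frac{3\sqrt5\,a+1}{2}\le4a.
\]
Apply Lemma~\ref{lem:budget} with $p=3$ and $\lambda=\sqrt{2t/n}$. By \eqref{eq:beta}, $\beta(r)\le\kappa/r^3=2\sqrt\kappa\,t/n$. So with probability at least $1-\delta$,
\[
|\Eh|\le\sqrt{\frac{2t}{n}}+\left(2+\frac{64}{3}\right)\frac{\sqrt\kappa\,t}{n}
\le\sqrt{\frac{2t}{n}}\left(1+17\sqrt{\frac{\kappa t}{n}}\right).
\]
\qed

\section{Partial knowledge of the variance}\label{sec:var}

We prove the three parts of Theorem~\ref{thm:var} in turn.

\paragraph{Part 1.} (Existence.)
Let $\mh$ now be the median of the sample, and put $\Eh=T_2(\mh,6\sigma_2)$. Assume $\mu=0$ and $\sigma_2=1$, and let $\delta\in[2^{3-n},1)$. Since $\Prob(|X|>4)\le1/16$, \eqref{eq:maj} gives $\Prob(|\mh|>4)\le2^{-n}\le\delta/8$.

As $6\ge4+\sqrt3$, Lemma~\ref{lem:budget} applies with $p=2$ and $a=1$ whenever $|\mh|\le4$. Take $\lambda=\frac15\sqrt{t/n}$, and note that $\beta(r)\le1/r=\sqrt{2t/n}$. With probability at least $1-\delta$,
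\[
|\Eh|\le\left(5+\frac1{10}+\sqrt2+5\right)\sqrt{\frac tn}\le12\sqrt{\frac tn}\le12R\sigma\sqrt{\frac tn}.
\]

\paragraph{Part 2.} (Large $R$.)
Choose $c\ge2$, depending only on $L$, so large that
\begin{equation}\label{eq:c}
1+L\sqrt{1+4c\ln c}<\frac c2.
\end{equation}
Put $\phi=\sqrt c$ and $\dmin=c^{-4c}$, and suppose that $R\ge\phi$ and that $\Eh$ is a multiple-$\delta$ $L$-sub-Gaussian estimator. After a dilation we may assume $\sigma_1^2=1/n$. The class then contains the Poisson distributions with means $1/n$ and $c/n$. Write $\Prob_1$ and $\Prob_c$ for the corresponding laws of the sample, and let
\[
S=X_1+\dots+X_n,\qquad A=\{n\Eh\ge c/2,\ S\le4c\}.
\]
By \eqref{eq:c}, $L\sqrt{c(1+\ln4)}<c/2$. So \eqref{eq:subg} at level $1/4$ gives $\Prob_c(n\Eh<c/2)\le1/4$. Markov's inequality gives $\Prob_c(S>4c)\le1/4$, and hence $\Prob_c(A)\ge1/2$. The likelihood ratio is $d\Prob_1/d\Prob_c=e^{c-1}c^{-S}$, so
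\[
\Prob_1(A)\ge\tfrac12e^{c-1}c^{-4c}>\dmin.
\]
But \eqref{eq:subg} at level $\dmin$, together with \eqref{eq:c}, gives $\Prob_1(n\Eh\ge c/2)\le\dmin$. This is a contradiction.

\paragraph{Part 3.} (Very small $\delta$.)
For $\delta=e^{1-5L^2n}$, the error allowed by \eqref{eq:subg} is $\sqrt5L^2\sigma$. Let $\varepsilon=1/(6L^4)$. Consider the two distributions with mass $\varepsilon$ at $0$ and mass $1-\varepsilon$ at $z$ or at $-z$, where $z>0$ is chosen to make the variance $\sigma_1^2$. Their means are
\[
\pm\sigma_1\sqrt{(1-\varepsilon)/\varepsilon}=\pm\sigma_1\sqrt{6L^4-1}.
\]
Whatever an estimator returns on the sample $(0,\dots,0)$, it is farther than $\sqrt5L^2\sigma_1$ from one of these means. Under either distribution that sample has probability
\[
(6L^4)^{-n}>e^{-4L^2n}\ge\delta,
\]
where we used $e^{4L^2}>8L^4$ and $L^2n\ge1$. So \eqref{eq:subg} fails for one of the two. \qed

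\section{Open problems}\label{sec:open}

\paragraph{Unknown kurtosis.}
The estimator of Theorem~\ref{thm:main} does not need $\kappa$, while that of Theorem~\ref{thm:wide} does. Can an estimator given only $n$ and $\dmin$ achieve $L=\sqrt2+o(1)$ on $\Pk$ for all $\kappa$ with $\kappa\ln(1/\dmin)=o(n)$?

\paragraph{The constant for known variance.}
When $\sigma$ is known, Theorem~\ref{thm:var} gives $L=12$. Our argument loses a constant factor there because, for $p=2$, the last two terms in Lemma~\ref{lem:budget} have the same order as the first two. Is $L=\sqrt2+o(1)$ attainable by a multiple-$\delta$ estimator whenever $\ln(1/\dmin)=o(n)$?

\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.} 58 (1999), 137--147.

\bibitem{Catoni} O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 1148--1185.

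\bibitem{Delyon} B. Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14 (2009), 752--779.

\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44 (2016), 2695--2725. Statements and numbering are quoted from the September 2015 version, arXiv:1509.05845.

\bibitem{DKP} I. Diakonikolas, D. M. Kane and A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. \emph{Advances in Neural Information Processing Systems} 33 (2020).

\bibitem{Huber} P. J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35 (1964), 73--101.

\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43 (1986), 169--188.

\bibitem{LV} J. C. H. Lee and P. Valiant. Optimal sub-Gaussian mean estimation in $\R$. arXiv:2011.08384.

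\bibitem{Lerasle} M. Lerasle. Lecture notes: Selected topics on robust statistical learning theory. arXiv:1908.10761.

\bibitem{LMsurvey} G. Lugosi and S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. arXiv:1906.04280.

\bibitem{LMtrim} G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49 (2021), 393--410.

\bibitem{Minsker} S. Minsker. U-statistics of growing order and sub-Gaussian mean estimators with sharp constants. arXiv:2202.11842.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{OOR} R. I. Oliveira, P. Orenstein and Z. F. Rico. Finite-sample properties of the trimmed mean. arXiv:2501.03694.

\bibitem{vPZ} B. P. G. van Parys and B. Zwart. Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.

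\end{thebibliography}

\end{document}
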